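\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Overtwisted discs and the translation distance of fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from discs with strongly essential open book foliations, we construct in every closed oriented $3$-manifold fibered knots whose monodromies have translation distance exactly three in the arc graph. This disproves Schleimer's conjecture that two is the largest value in $S^3$. For $S^3$ and for reducible manifolds the largest value is three.
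\end{abstract}

\maketitle

\section{Introduction}

Every mapping class of a compact oriented surface with connected boundary is the monodromy of a fibered knot in some $3$-manifold. Once the manifold is fixed, the monodromy is constrained.

One way to measure this is by translation distance. Let $F$ be the fiber and $\phi$ the monodromy. The \emph{arc and curve graph} $\AC(F)$ has a vertex for each isotopy class of essential arcs or essential simple closed curves, and an edge for each pair of classes with disjoint representatives. The arcs span the \emph{arc graph} $\A(F)$ and the curves span the \emph{curve graph} $\mC(F)$. The \emph{translation distance} in $\A(F)$ is
\[ d_{\A}(\phi)=\min_{x} d_{\A}(x,\phi(x)), \]
and $d_{\AC}(\phi)$ and $d_{\mC}(\phi)$ are defined in the same way. Note that $d_{\AC}(\phi)$ is at most each of the other two.

Bachman and Schleimer \cite{BS} bound the translation distance of a closed surface bundle in terms of the incompressible surfaces and Heegaard surfaces it contains. For fibered knots Schleimer made the following conjecture, which is recorded by Thompson \cite{T}.

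\begin{conjecture}\label{conj}
For each closed, connected, oriented $3$-manifold $M$, the translation distances of the fibered knots in $M$ are bounded by a constant $t(M)$. Moreover, $t(S^3)=2$.
\end{conjecture}

We show that the second assertion is false, in whichever of the three graphs the distance is measured.

\begin{theorem}\label{theorem:main}
Let $M$ be a closed, connected, oriented $3$-manifold containing a fibered knot of genus $h$. For every $g\geq h+24$ there is a hyperbolic fibered knot of genus $g$ in $M$ whose monodromy $\phi$ satisfies
\[ d_{\A}(\phi)=d_{\AC}(\phi)=3. \]
In fact $d_{\AC}(x,\phi^n(x))\geq 3n$ for every vertex $x$ and every $n\geq 1$.
\end{theorem}

Every such $M$ contains a fibered knot, and for $S^3$ we may take $h=0$. Together with an upper bound, the theorem gives the correct constant.

\begin{corollary}\label{cor:sharp}
Suppose that $M$ is $S^3$ or is reducible. Then the maximum of $d_{\A}(\phi)$ over the nontrivial fibered knots in $M$ is $3$. The same holds for $d_{\AC}(\phi)$.
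\end{corollary}

Let us compare these statements with earlier work. Saito and Yamamoto \cite{SY} prove that $d_{\A}(\phi)\leq 2$ if the fiber is a nontrivial Murasugi sum, and that $d_{\A}(\phi)\leq 3$ if it admits a Stallings twist. Stas \cite{St} supports the conjecture by obtaining the bound $2$ for Montesinos knots. Cengiz \cite{C} uses thin position to prove $d_{\AC}(\phi)\leq 3$ in $S^3$, and he also obtains bounds in other manifolds. The upper bound in Corollary~\ref{cor:sharp} follows his approach, and we include a proof for the arc graph. The new part is the lower bound. As far as we know, no fibered knot in $S^3$ of distance three was known.

Our method is related to the work of Ito and Kawamuro \cite{IK} on planar open books. They move an overtwisted disc until the b-arcs at its extreme vertices are not boundary parallel in the pages. The few saddles around such a vertex then control the monodromy. We use this principle for the upper bound, where we find a vertex with at most three relevant saddles. For the examples we start with discs that have three saddles at every vertex, and we change the open book, rather than the discs, until all of their b-arcs are strongly essential. We then twist in the complement of these arcs, so that no path from an arc to its image is shorter than the one they provide. The deformation theorem of \cite{IK} is not itself used.

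\begin{remark}
By \cite{SY}, none of the fibers in Theorem~\ref{theorem:main} is a nontrivial Murasugi sum. They all admit Stallings twists, so the second bound of Saito and Yamamoto is attained.
\end{remark}

\section{Review of open book foliations and subsurface projections}
\label{sec:review}

Let $K\subset M$ be the binding of an open book. It is convenient to write the fibration as $\pi:M\setminus K\to\R/3\Z$. The \emph{page} $F_t$ is the closure of $\pi^{-1}(t)$. We let $t$ range over $\R$, and use a flow transverse to the pages to identify every $F_t$ with one surface $F$. A subset of a page, seen at the times $t$ and $t+3$, gives two subsets $x$ and $\phi(x)$ of $F$. This map $\phi$ is the monodromy, up to a convention about inverses which does not affect translation distance.

The endpoints of an arc may move along $\partial F$ during an isotopy. An arc is \emph{essential} if it is not boundary parallel. A curve is \emph{essential} if it is neither null-homotopic nor boundary parallel. Two curves \emph{fill} $F$ if no essential arc or curve can be made disjoint from both.

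Let $P\subset M$ be a surface transverse to $K$. The components of the sets $P\cap F_t$ are the \emph{leaves} of a singular foliation of $P$, and the points of $P\cap K$ are its \emph{vertices}. Following \cite{IK0,IK}, a regular leaf is a \emph{b-arc} if it joins two vertices, and a \emph{c-circle} if it is closed. A b-arc is \emph{strongly essential} if it is essential in its page. Unlike these papers, we allow centers, we allow several saddles in one page, and we allow $\partial P$ to be a leaf.

\begin{observation}\label{obs:saddle}
Suppose that $P$ is closed and is tangent to $F_t$ at exactly one point, a saddle. The leaves just before and just after time $t$ are isotopic to pieces of the frontier of a regular neighborhood of $P\cap F_t$ in $F_t$. Hence all of them can be made disjoint.
\end{observation}

We use three standard operations on open books; see \cite{S,GG}.
\begin{description}
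\item[(O1)] \emph{Hopf plumbing} along a proper arc $a$ in a page gives another open book of $M$. Nothing changes outside a small neighborhood of $a$, and each page gains a $1$-handle with feet at $\partial a$.
\item[(O2)] The \emph{connected sum} of two open books, formed at points of the bindings, has as its pages the boundary connected sums of the pages.
\item[(O3)] Cutting along a page and regluing by the $N$-th power of the Dehn twist along a curve $\delta$ amounts to $\pm 1/N$ surgery on $\delta$, measured from the page framing. Suppose this is done to several curves which bound disjoint discs in $M$, and that the discs induce the page framings. Then the resulting manifold is again $M$. This is \emph{Stallings twisting}.
\end{description}

Next we recall the subsurface projections of Masur and Minsky \cite{MM2}. Assume that $F$ has genus $g\geq 2$ and connected boundary, and let $\Sigma$ be its double. By doubling arcs we regard each vertex of $\AC(F)$ as a curve in $\Sigma$. Disjoint vertices remain disjoint. A vertex having positive geometric intersection number with a curve $e\subset F$ keeps this property, and we say that it \emph{crosses} $e$.

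Let $Y\subset\Sigma$ be a connected $\pi_1$-injective subsurface other than a disc or a pair of pants. An annulus is denoted by its core. A multicurve \emph{cuts} $Y$ if it cannot be isotoped off $Y$. For multicurves $x,y$ that cut $Y$, let $d_Y(x,y)$ be the diameter of the union of their projections to $Y$. This satisfies the triangle inequality and is natural under homeomorphisms. There is a constant $C=C(g)$ with the following properties.
\begin{description}
\item[(SP1)] If $x$ and $y$ cut $Y$ and do not cross each other, then $d_Y(x,y)\leq C$ \cite[Section 2]{MM2}.
\item[(SP2)] If $\partial Y$ cuts $Y'$, $\partial Y'$ cuts $Y$, and a curve $x$ cuts both $Y$ and $Y'$, then
\[ \min\{d_Y(x,\partial Y'),\ d_{Y'}(x,\partial Y)\}\leq C. \]
This is Behrstock's inequality \cite[Theorem 4.3]{B}.
\item[(SP3)] Let $\psi$ be a pseudo-Anosov map of $Y$, or the Dehn twist if $Y$ is an annulus. If $x$ and $y$ cut $Y$, then $d_Y(x,\psi^n(y))\to\infty$ as $n\to\infty$ \cite[Proposition 4.6]{MM1}, \cite[Section 2]{MM2}.
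\end{description}

\section{Outline of the proof of Theorem \ref{theorem:main}}

In Section~\ref{sec:discs} we build an open book of $M$ containing three disjoint discs $D_0,D_1,D_2$. The foliation of each disc is modeled on the faces of a cube, so that every b-arc is replaced by a new one three times in each period. The disc $D_j$ also has a c-circle $c_j$ in the page $F_j$. Hopf plumbing makes the complement of the discs in each page connected.

In Section~\ref{sec:subsurfaces} we study the complement $Z_j$ of the discs in the page $F_j$. We show that $Z_j$ and $Z_{j+1}$ together cut every essential curve.

In Section~\ref{sec:curves} we join two parallel copies of $c_j$ by a long band in $Z_j$. This gives curves $\delta_0,\delta_1,\delta_2$ that bound disjoint discs in $M$, and such that consecutive ones fill $F$. We also prove a distance estimate for sequences of curves with large twisting.

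Section~\ref{sec:spheres} contains the counting argument needed for the upper bound. In Section~\ref{sec:proof} we apply Stallings twists along the curves $\delta_j$ and finish the proofs.

\section{The open book foliation of the three discs}
\label{sec:discs}

Two kinds of singular leaves will occur. A \emph{cross} is a leaf with one saddle and four ends on the binding. It thickens, inside its page, to a \emph{square} that meets the binding in its four corners. Two opposite sides of the square are \emph{old}, meaning isotopic to the b-arcs just before the saddle. The other two are \emph{new}, meaning isotopic to the b-arcs just after it.

A \emph{looped cross} is a cross with a loop attached to one of its legs at a second saddle. In our construction it thickens to a square with one hole. The sides are alternately old and new as before, and the boundary of the hole is isotopic to a c-circle that exists just before the saddles.

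\begin{proposition}\label{prop:discs}
Let $M$, $h$ and $g$ be as in Theorem~\ref{theorem:main}. There is an open book $(F,\phi_0)$ of $M$, with connected binding and pages of genus $g$, and there are disjoint embedded discs $D_j$, $j\in\Z/3\Z$, whose union $\D$ has the following properties for every integer $j$.
\begin{description}
\item[(P1)] For $j-\frac12<t<j+\frac12$, the page $F_t$ is transverse to $\D$. It meets $\D$ in twelve b-arcs and one c-circle, and the c-circle lies on $D_j$.
\item[(P2)] $\D\cap F_{j+1/2}$ is the disjoint union of five crosses, one looped cross, and the circle $\partial D_{j+1}$.
\item[(P3)] $F_{j+1/2}\setminus\D$ is connected.
\end{description}
\end{proposition}

\begin{proof}
\textbf{Step 1}: The foliation of one disc.

Consider the rational function
\[ R(z)=\frac{z^2+z^{-2}+2\sqrt{3}\,i}{z^2+z^{-2}-2\sqrt{3}\,i} \]
on the Riemann sphere. It has degree four, and its critical points $0,\infty,\pm1,\pm i$ are simple. We have
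\[ R(0)=R(\infty)=1,\qquad R(\pm1)=e^{2\pi i/3},\qquad R(\pm i)=e^{4\pi i/3}. \]
Let $V$ be the set of its four zeros and four poles, and put
\[ u=\tfrac12+\tfrac{3}{2\pi}\arg R:\ S^2\setminus V\to\R/3\Z. \]
Each level set of $u$ is the preimage of a ray. So it consists of four disjoint arcs with endpoints in $V$, unless the level lies in $\frac12+\Z$, in which case it consists of two disjoint crosses. One may picture $V$ as the vertices of a cube, the integer levels as its edges, and the saddles as the centers of its faces.

Modify $u$ near a regular point of the level $\frac12$ by creating a saddle and a local minimum, with the new saddle at the level $\frac12$. One cross becomes a looped cross. Reparametrize the values inside the loop so that $u$ decreases from $\frac12$ to $-1$ through concentric circles and equals $-1$ on a central disc. Remove a smaller open central disc from $S^2$, and call the remaining disc $\widehat D$. Let $D\subset\widehat D$ be the subdisc bounded by the concentric circle of level $-\frac12$. Thus $V\subset D$, and $D$ contains one circle of each level in $[-\frac12,\frac12)$.

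\medskip
\textbf{Step 2}: An open book of $S^3$ containing this disc.

Write $S^3$ as $\widehat D\times\R/3\Z$ with the circle $\{x\}\times\R/3\Z$ collapsed to a point for each $x\in\partial\widehat D$. These points form an unknot $O$. For $v\in V$ put $K_v=\{v\}\times\R/3\Z$, and define
\[ \pi(x,\theta)=u(x)+\theta \]
on the complement of $O\cup\bigcup_v K_v$. Since $\partial\pi/\partial\theta=1$, this map has no critical points. It is an angular coordinate near $O$, because $u$ is constant near $\partial\widehat D$. It is an angular coordinate near $K_v$, because $v$ is a simple zero or pole of $R$. Hence $\pi$ defines an open book with nine binding components.

The interior of $F_t$ is the graph $\theta=t-u(x)$. It projects homeomorphically to $\operatorname{Int}\widehat D\setminus V$, so the pages are planar. Identify $D$ with $D\times\{0\}$. The projection carries $D\cap F_t$ to $D\cap u^{-1}(t)$. Thus the foliation of $D$ is the one in Step 1, and its singular leaves thicken in the pages exactly as they do in $\widehat D$.

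\medskip
\textbf{Step 3}: Making the complement connected.

Disjoint arcs, or disjoint crosses, do not separate a sphere. Hence $F_1\setminus D$ and $F_{3/2}\setminus D$ are connected. Each of $F_{\pm1/2}\setminus D$ has two components. One is an annulus containing $O$, cut off by the loop or by $\partial D$, and the other contains every $K_v\setminus D$.

Choose an arc in $F_1\setminus D$ from $O$ to some $K_v$, and plumb a Hopf band along it. By \textbf{(O1)} the foliation of $D$ does not change, and the new handle joins the two components of $F_{\pm1/2}\setminus D$. Now $F_t\setminus D$ is connected for all $t\in\frac12+\Z$. The page has eight boundary components and Euler characteristic $-8$.

\medskip
\textbf{Step 4}: Three copies.

Take three copies of the result of Step 3, and add $j$ to the function $\pi$ of the $j$-th copy, for $j=0,1,2$. Let $D_j$ be the disc in that copy. Take also a fibered knot of genus $g-24$ in $M$, obtained from the given one by summing with trefoils. Form the connected sum of these four open books away from the discs. The result is an open book of $M$ satisfying \textbf{(P1)}--\textbf{(P3)}, whose page has $22$ boundary components and Euler characteristic $22-2g$.

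By \textbf{(P3)}, any two binding components are joined by an arc in $F_{1/2}\setminus\D$. Plumbing along such an arc merges the two components and preserves \textbf{(P1)}--\textbf{(P3)}. After $21$ such plumbings the binding is connected and the page has Euler characteristic $1-2g$.
\end{proof}

\section{The complementary subsurfaces $Z_j$}
\label{sec:subsurfaces}

For $j\in\Z$, let $B_j\subset F$ be the union of the twelve b-arcs of $\D\cap F_j$, and let $c_j$ be its c-circle. Let $Z_j$ be the complement in $F$ of an open regular neighborhood of $\partial F\cup B_j\cup c_j$. Then $Z_{j+3}=\phi_0(Z_j)$ and $\chi(Z_j)=13-2g\leq-35$.

By \textbf{(P1)} and \textbf{(P2)}, we can see both $B_j\cup c_j$ and $B_{j+1}\cup c_{j+1}$ in the page $F_{j+1/2}$. This page contains six disjoint squares, one of which has a hole. Their old sides form $B_j$, and their new sides form $B_{j+1}$. The curve $c_j$ is the boundary of the hole, and $c_{j+1}$ is the curve $\partial D_{j+1}$, which misses the squares. Let $X$ be the union of $\partial F$ and the squares, and let $X^+$ be a regular neighborhood of $X\cup c_{j+1}$.

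We have $\chi(X^+)=5(-3)-4=-19$. By \textbf{(P3)},
\begin{equation}\label{eq:complement}
F\setminus X^+\ \text{ is connected and has Euler characteristic }\ 20-2g<0 .
\end{equation}

\begin{lemma}\label{lemma:connected}
The subsurface $Z_j$ is connected and $\pi_1$-injective. The curve $c_j$ and all the arcs of $B_j$ are non-separating.
\end{lemma}

\begin{proof}
Each square is attached along its new sides to the connected set $F\setminus(X\cup c_{j+1})$. Hence $F\setminus(\partial F\cup B_j\cup c_j)$ is connected. Neither $Z_j$ nor a component of its complement is a disc, so $Z_j$ is $\pi_1$-injective.
\end{proof}

In particular, all the b-arcs of $\D$ are strongly essential. The next lemma uses the fact that every one of them changes between the times $j$ and $j+1$.

\begin{lemma}\label{lemma:key}
Every essential curve in $F$ cuts $Z_j$ or $Z_{j+1}$.
\end{lemma}

\begin{proof}
Suppose that an essential curve $x$ cuts neither. Then $x$ is freely homotopic to a loop $w$ in $\partial F\cup B_j$ or to $w=c_j$. It is also freely homotopic to a loop $w'$ in $\partial F\cup B_{j+1}$ or to $w'=c_{j+1}$.

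By \eqref{eq:complement}, no component of $F\setminus X^+$ is a disc or an annulus. So two homotopically nontrivial loops in $X^+$ that are freely homotopic in $F$ are freely homotopic in $X^+$. Since $w$ lies in $X$, it follows that $w'$ lies in $\partial F\cup B_{j+1}$ and is freely homotopic to $w$ in $X$.

Collapse the square with a hole onto its four sides. Collapse each of the other squares onto three of its sides, omitting one new side. This deforms $X$ onto a graph $\Gamma$ whose vertices are the corners of the squares. Its edges are old sides, new sides, and \emph{boundary edges} lying in $\partial F$.

Take $w'$ to be a cyclically reduced edge loop in the graph $\partial F\cup B_{j+1}$. It contains a new side, because $x$ is essential. The new sides are pairwise disjoint, so each new side in $w'$ is preceded and followed by a boundary edge. Now replace every omitted side in $w'$ by the path along the other three sides of its square, which are old, new and old. No cancellation occurs. Thus the cyclically reduced loop in $\Gamma$ representing $w'$ contains both a new side and a boundary edge.

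If $w$ lies in $\partial F\cup B_j$, its cyclically reduced representative in $\Gamma$ contains no new side. If $w=c_j$, that representative consists of the four sides of a square, and contains no boundary edge. Both cases contradict the uniqueness of cyclically reduced representatives in a graph.
\end{proof}

The curve $c_{j+1}$ is essential and does not cut $Z_{j+1}$, so it cuts $Z_j$. Likewise $c_j$ cuts $Z_{j+1}$. Therefore
\begin{equation}\label{eq:overlap}
\partial Z_{j+1}\text{ cuts }Z_j\qquad\text{and}\qquad\partial Z_j\text{ cuts }Z_{j+1}.
\end{equation}

\section{The twisting curves $\delta_j$ and a distance estimate}
\label{sec:curves}

Call a simple closed curve $\gamma\subset F_j$ \emph{dual} to $c_j$ if it misses $B_j$ and meets $c_j$ once, transversely. Dual curves exist because $Z_j$ is connected. A thin regular neighborhood of $c_j\cup\gamma$ in $F_j$ is a torus with one hole. Denote its boundary by $\delta(\gamma)$. Up to isotopy, $\delta(\gamma)$ lies in $Z_j$ and cuts off a pair of pants from $Z_j$. Since $\chi(Z_j)\leq-35$, it is essential in $Z_j$.

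\begin{lemma}\label{lemma:unlink}
For $j=0,1,2$, let $\gamma_j\subset F_j$ be any curve dual to $c_j$. Then the three curves $\delta(\gamma_j)$ bound disjoint discs in $M$, and these discs induce the page framings.
\end{lemma}

\begin{proof}
Let $D_j'\subset D_j$ be the subdisc bounded by $c_j$. The curve $\gamma_j$ meets $\D$ in a single point of $c_j$, and the $\gamma_j$ lie in the interiors of different pages. So the three sets $D_j'\cup\gamma_j$ are disjoint.

Since $D_j$ is transverse to $F_j$ along $c_j$, there is a thin thickening $D_j'\times[-1,1]$ in which $c_j\times[-1,1]$ is an annulus in $F_j$. The curve $\gamma_j$ meets the thickening in one spanning arc of this annulus. Join the discs $D_j'\times\{-1\}$ and $D_j'\times\{1\}$ by a narrow band in $F_j$ along the rest of $\gamma_j$. The result is an embedded disc with boundary $\delta(\gamma_j)$, and it lies close to $D_j'\cup\gamma_j$. Hence the three discs are disjoint.

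The curve $\delta(\gamma_j)$ also bounds a holed torus in $F_j$. Any two oriented surfaces bounded by a knot induce the same framing on it, so the disc induces the page framing.
\end{proof}

Let $\psi$ be a pseudo-Anosov mapping class of $Z_j$, represented by a map that is the identity on $\partial Z_j$ and extended by the identity to $F$. If $\gamma$ is dual to $c_j$, then so is $\psi^n(\gamma)$, and $\delta(\psi^n(\gamma))=\psi^n(\delta(\gamma))$. By \eqref{eq:overlap} and \textbf{(SP3)}, we can therefore choose dual curves $\gamma_0,\gamma_1,\gamma_2$ so that the curves $\delta_j=\delta(\gamma_j)$ satisfy
\begin{equation}\label{eq:far}
d_{Z_j}(\delta_j,\partial Z_{j-1})>2C\qquad\text{and}\qquad d_{Z_j}(\delta_j,\partial Z_{j+1})>2C .
\end{equation}
Define $\delta_j$ for all integers by $\delta_{j+3}=\phi_0(\delta_j)$. Then \eqref{eq:far} holds for all $j$.

\begin{lemma}\label{lemma:fill}
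The curves $\delta_j$ and $\delta_{j+1}$ fill $F$.
\end{lemma}

\begin{proof}
If an essential arc $a$ misses both curves, then so does the frontier of a regular neighborhood of $a\cup\partial F$. This frontier contains an essential curve, since $g\geq2$. So it suffices to rule out an essential curve $x$ that misses both.

By Lemma~\ref{lemma:key}, such an $x$ cuts $Z_j$ or $Z_{j+1}$. The two cases are symmetric, so assume that it cuts $Z_j$. By \textbf{(SP1)} we have $d_{Z_j}(x,\delta_j)\leq C$, and then \eqref{eq:far} gives $d_{Z_j}(x,\partial Z_{j+1})>C$. By \textbf{(SP1)} again, $x$ crosses $\partial Z_{j+1}$, so it cuts $Z_{j+1}$. The same reasoning now gives $d_{Z_{j+1}}(x,\partial Z_j)>C$. This contradicts \textbf{(SP2)}.
\end{proof}

The following estimate is a ping-pong argument of a familiar kind, based on Behrstock's inequality; compare \cite{Ma,CLM}.

\begin{lemma}\label{lemma:pingpong}
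Let $(e_j)_{j\in\Z}$ be essential curves in $F$. Suppose that for every $j$ the curves $e_j$ and $e_{j+1}$ fill $F$, and $d_{e_j}(e_{j-1},e_{j+1})>3C$. Then $d_{\AC}(e_0,e_m)\geq m$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Say that a vertex $x$ of $\AC(F)$ \emph{precedes} $e_j$ if it crosses $e_j$ and $d_{e_j}(x,e_{j-1})\leq C$. Suppose that $x$ precedes $e_j$, and that $y$ is equal or adjacent to $x$. We claim that $y$ precedes $e_{j+1}$.

If $y$ does not cross $e_j$, then it crosses $e_{j+1}$, because these two curves fill. Also $d_{e_{j+1}}(y,e_j)\leq C$ by \textbf{(SP1)}, as required.

If $y$ crosses $e_j$, then $d_{e_j}(y,e_{j-1})\leq2C$ by \textbf{(SP1)} and the triangle inequality. Hence $d_{e_j}(y,e_{j+1})>C$. By \textbf{(SP1)}, $y$ crosses $e_{j+1}$, and by \textbf{(SP2)}, $d_{e_{j+1}}(y,e_j)\leq C$. This proves the claim.

The curve $e_0$ precedes $e_1$. By induction, every vertex at distance at most $m-1$ from $e_0$ precedes $e_m$, and in particular crosses $e_m$. The curve $e_m$ does not cross itself, so its distance from $e_0$ is at least $m$.
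\end{proof}

\section{Spheres and vertices of small valence}
\label{sec:spheres}

This section is used only for Corollary~\ref{cor:sharp}. The count below is the Euler characteristic argument of Birman and Menasco \cite{BM}, which Ito and Kawamuro \cite{IK1} extended to open books.

Let $K\subset M$ be any fibered knot of positive genus. Call a sphere $P$ \emph{generic} if it is transverse to $K$ and the restriction of $\pi$ to $P\setminus K$ is a Morse function with distinct critical values. The components of the set of regular values are its \emph{regular intervals}.

\begin{lemma}\label{lemma:count}
Let $P$ be a generic sphere that meets $K$. Assume one of the following.
\begin{enumerate}
\item[(a)] Every b-arc of $P$ is strongly essential.
\item[(b)] $|P\cap K|\geq6$, and the b-arcs that are not strongly essential all occur in one regular interval $J$.
\end{enumerate}
Then $d_{\A}(\phi)\leq3$.
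\end{lemma}

\begin{proof}
A singular leaf that ends on $K$ is either a cross, or an arc with one loop attached. Let $W\subset P$ be the union of all the leaves that end on $K$. Each component of $W$ is the complement in $P$ of finitely many open discs bounded by such loops. By an innermost argument there is a component $W_0$ for which at most one of these discs meets $K$.

Let $k$ be the number of vertices in $W_0$. Fill each complementary disc with concentric circles around a center. Each of these centers cancels, in the Poincar\'e--Hopf formula, the saddle on the corresponding loop. So $W_0$ contains exactly $k-2$ crosses.

A loop that bounds a disc in $P\setminus K$ is null-homotopic in its page, since pages are $\pi_1$-injective in $M\setminus K$. Passing such a leaf does not change the isotopy class of the b-arc. The other singular leaves in $W_0$ have at most $4(k-2)+2<4k$ ends in total. Hence there is a vertex $v$ at which the isotopy class of the b-arc changes at most three times in one period.

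In case (a), Observation~\ref{obs:saddle} shows that the successive b-arcs at $v$ form a path of length at most three in $\A(F)$ from some arc $b$ to $\phi(b)$.

In case (b), the same holds unless the b-arc at $v$ is inessential during $J$. The sphere has at least four saddles, so the regular intervals next to $J$ are different from $J$. A saddle changes at most two b-arcs, and there are at least three b-arcs in each regular page. So some b-arc is essential during $J$. By Observation~\ref{obs:saddle} it is disjoint from the b-arcs at $v$ just before and just after $J$, and we put it in place of the inessential arc.
\end{proof}

\section{Proofs of Theorem \ref{theorem:main} and Corollary \ref{cor:sharp}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Start with the open book $(F,\phi_0)$ of Proposition~\ref{prop:discs} and the curves $\delta_j$ of Section~\ref{sec:curves}. Let $T_j$ be the Dehn twist along $\delta_j$. By Lemma~\ref{lemma:fill} and \textbf{(SP3)}, we can fix $N$ so that
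\begin{equation}\label{eq:twist}
d_{\delta_j}\bigl(\delta_{j-1},T_j^N(\delta_{j+1})\bigr)>3C
\end{equation}
for $j=0,1,2$. By periodicity this holds for all $j$.

Cut along the pages $F_0,F_1,F_2$ and reglue by these powers of Dehn twists, so that the monodromy becomes
\[ \phi=T_0^NT_1^NT_2^N\phi_0 . \]
By Lemma~\ref{lemma:unlink} and \textbf{(O3)}, the new open book is again an open book of $M$. Its binding is a fibered knot of genus $g$.

Define $f_j$ for $j\in\Z$ by $f_0=\mathrm{id}$ and $f_{j+1}=f_jT_j^N$. Then $\phi=f_3\phi_0$. Since $T_{j+3}\phi_0=\phi_0T_j$, induction in both directions gives
\begin{equation}\label{eq:equivariant}
f_{j+3}\,\phi_0=\phi\,f_j\qquad(j\in\Z).
\end{equation}

Put $e_j=f_j(\delta_j)=f_{j+1}(\delta_j)$. By \eqref{eq:equivariant}, $e_{j+3}=\phi(e_j)$. The map $f_{j+1}$ carries $(\delta_j,\delta_{j+1})$ to $(e_j,e_{j+1})$, so $e_j$ and $e_{j+1}$ fill $F$. The map $f_j$ carries $(\delta_{j-1},\delta_j,T_j^N(\delta_{j+1}))$ to $(e_{j-1},e_j,e_{j+1})$, so \eqref{eq:twist} gives $d_{e_j}(e_{j-1},e_{j+1})>3C$. Thus Lemma~\ref{lemma:pingpong} applies. For every vertex $x$ and all $n,r\geq1$ we obtain
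\[ 3nr\leq d_{\AC}\bigl(e_0,\phi^{nr}(e_0)\bigr)\leq 2\,d_{\AC}(e_0,x)+r\,d_{\AC}\bigl(x,\phi^n(x)\bigr). \]
Dividing by $r$ and letting $r\to\infty$ gives $d_{\AC}(x,\phi^n(x))\geq3n$.

For the opposite inequality, fix a vertex of the foliation of $\D$, and let $b_j\subset B_j$ be the b-arc that ends there. It is essential by Lemma~\ref{lemma:connected}. The arcs $b_j$ and $b_{j+1}$ are adjacent sides of a square, so they can be made disjoint. Also $b_j$ misses $\delta_j$, so $f_j(b_j)=f_{j+1}(b_j)$. Hence
\[ b_0,\quad f_1(b_1),\quad f_2(b_2),\quad f_3(b_3)=\phi(b_0) \]
is a path in $\A(F)$. We conclude that $3\leq d_{\AC}(\phi)\leq d_{\A}(\phi)\leq3$.

No nonzero power of $\phi$ fixes a curve. So $\phi$ is pseudo-Anosov, and the knot is hyperbolic by Thurston's theorem on mapping tori.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
By Theorem~\ref{theorem:main} it remains to prove $d_{\A}(\phi)\leq3$ for every nontrivial fibered knot $K\subset M$.

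Suppose first that $M$ is reducible. Choose a generic sphere $P$ that bounds no ball and minimizes $|P\cap K|$. It meets $K$, because the complement of a fibered knot is irreducible. If some b-arc were inessential, an outermost one would cut off a disc from its page. Pushing $K$ across this disc would remove two intersection points. So Lemma~\ref{lemma:count}(a) applies.

Now let $M=S^3$. Put $K$ in thin position with respect to the standard height function, and denote the level spheres by $P_s$.

Suppose that every level meets $K$ in at most four points. Then $K$ is composite or is a two-bridge knot. In the first case $\phi$ fixes an essential arc. In the second case the fiber is a plumbing of Hopf bands \cite{GK}, and the cocore of the last band can be made disjoint from its image. In both cases $d_{\A}(\phi)\leq1$.

Otherwise there is an interval of regular levels of $K$, lying between a minimum below and a maximum above, for which $|P_s\cap K|\geq6$. Call $s$ \emph{high} if some page meets $P_s$ transversely along a b-arc that cobounds a disc in the page with an arc of $K$ whose interior lies above $P_s$. Define \emph{low} in the same way. Both conditions are open. Levels just below the maximum are high, as we see from the page that points straight down there. Likewise, levels just above the minimum are low.

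No level is both high and low. Indeed, the two discs would be disjoint if they lay in one page, and could meet only in points of $P_s\cap K$ if they lay in different pages. By Gabai's argument \cite[Section 4]{G}, such a pair of discs lets us reduce the width of a nontrivial knot, which contradicts thinness.

Choose a closed subinterval $[a,b]$ of these regular levels with $a$ low and $b$ high. After a small perturbation of $\pi$ away from $K$, the functions $\pi|_{P_s\setminus K}$, $s\in[a,b]$, form a generic one-parameter family. That is, $P_s$ is generic except at finitely many levels, and at each of those there is one birth--death point or one pair of equal critical values. By connectedness, some $s_0\in(a,b)$ is neither high nor low. In a page transverse to $P_{s_0}$ every b-arc is then essential, since an outermost inessential one would make $s_0$ high or low.

If $P_{s_0}$ is generic, Lemma~\ref{lemma:count}(a) applies. If not, take a generic level $s$ close to $s_0$. Each regular interval of $P_s$ contains a value $t$ for which $P_s\cap F_t$ is isotopic in $F_t$ to a transverse intersection $P_{s_0}\cap F_t$. The only possible exception is the short interval between two critical values that merge at $s_0$. So Lemma~\ref{lemma:count} applies to $P_s$.
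\end{proof}

\section{Questions and comments}

We have not addressed the first assertion of Conjecture~\ref{conj} for irreducible manifolds other than $S^3$; see \cite{C} for results in that direction. Theorem~\ref{theorem:main} shows that any such bound is at least three. In the curve graph our examples satisfy $d_{\mC}(\phi)\geq3$, but we have not determined the largest value of $d_{\mC}$ in $S^3$. We have also made no attempt to minimize the genus.

The curves $\delta_j$ miss $\D$, so the discs $D_j'$ survive the Stallings twists. Each is bounded by a non-separating curve in a page and induces the page framing. After Legendrian realization of its boundary it is an overtwisted disc. Thus all our open books support overtwisted contact structures, and the construction says nothing about the following case.

\begin{question}
Is there a fibered knot in $S^3$ with $d_{\A}(\phi)=3$ whose open book supports the tight contact structure?
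\end{question}

\end{document}
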